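\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,graphicx}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\GL}{\mathrm{GL}}
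\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\title[Fourier coefficients on exceptional groups]{A local-global principle for Fourier coefficients on exceptional groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split exceptional group over a number field. We single out a family of Fourier coefficients on $G$, indexed for $G_2$ by cubic algebras, for $F_4$ by quartic algebras and for $E_8$ by forms of $\fsl_3$. We prove that an automorphic representation has a non-zero coefficient of prescribed type at a finite non-empty set of places, containing the real ones, if and only if its components at those places have the corresponding models. No hypothesis is made at the other places. As a consequence, for $F_4$, a vanishing property of theta lifts from $G_2$ spreads from a set of places of density greater than $3/4$ to all places.
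\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field with ring of adeles $\A$, and fix a non-trivial character $\psi$ of $F\backslash\A$. Let $G$ be a split adjoint group of exceptional type over $F$, and let $P=MU$ be the maximal parabolic subgroup attached to the simple root in Table~\ref{table:main}, in the numbering of Bourbaki. The characters $\psi_\xi$ of $U$ are parametrized by the points $\xi$ of a prehomogeneous vector space $V$ for $M$. We call $\xi$ \emph{generic} if it lies in the open orbit. The space $V$ sits in the Lie algebra of $G$, and its generic points lie in one geometric nilpotent orbit $\cO$.

\begin{table}[h]
$$
\begin{array}{l||c|c|c|c|c}
G & G_2 & F_4 & E_6 & E_7 & E_8\\ \hline
\text{root} & \alpha_2&\alpha_2&\alpha_4&\alpha_5&\alpha_2\\ \hline
V & S^3(2) & 2\otimes S^2(3) & 2\otimes3\otimes3 & 3\otimes\wedge^2(5) & \wedge^3(8)\\ \hline
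\dim U & 5&20&29&50&92\\ \hline
\cO & G_2(a_1)&F_4(a_3)&D_4(a_1)&A_3+A_2+A_1&D_4(a_1)+A_2
\end{array}
$$
\caption{The parabolic subgroups $P=MU$}
\label{table:main}
\end{table}

The generic rational $M$-orbits have arithmetic meaning. For $G_2$ they correspond to \'etale cubic algebras. For $F_4$ a point of $V$ is a pair of conics, and the orbits correspond to \'etale quartic algebras, by intersecting the conics \cite{wy}. For $E_8$ they correspond to forms of the Lie algebra $\fsl_3$.

Let $\sigma=\otimes_v\sigma_v$ be an irreducible subrepresentation of the space of smooth automorphic forms on $G$. It need not be cuspidal or unitary. We say that $\sigma$ \emph{supports} $\xi\in V(F)$ if
$$ \int_{U(F)\backslash U(\A)}\varphi(u)\overline{\psi_\xi(u)}\,du\neq0 $$
for some $\varphi\in\sigma$. We say that $\sigma_v$ \emph{supports} $\xi\in V(F_v)$ if it has a non-zero $(U(F_v),\psi_\xi)$-equivariant functional, continuous when $v$ is archimedean.

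\begin{theorem}\label{theorem}
Let $S$ be a non-empty finite set of places of $F$ containing all real places, and let $\xi_v\in V(F_v)$, $v\in S$, be generic. The following are equivalent.
\begin{itemize}
\item[(i)] $\sigma_v$ supports $\xi_v$ for every $v\in S$.
\item[(ii)] $\sigma$ supports some $\xi\in V(F)$ which is $M(F_v)$-conjugate to $\xi_v$ for every $v\in S$.
\end{itemize}
\end{theorem}

Since (ii) has consequences at every place, the theorem carries information from one place to all others.

\begin{corollary}\label{cor}
Assume that every real component of $\sigma$ supports a generic point, and that $\sigma_w$ is an irreducible principal series (for example, tempered and unramified) at some finite place $w$.
\begin{itemize}
\item[(i)] $\sigma$ supports a generic point. At every finite place, $\sigma_v$ has Gelfand--Kirillov dimension at least $\dim U$.
\item[(ii)] If $G=G_2$ or $F_4$ and there are infinitely many such $w$, then $\sigma$ supports infinitely many $S_3$-cubic, respectively $S_4$-quartic, fields.
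\end{itemize}
\end{corollary}

Our second application concerns the dual pair $G_2\times F_4\subset E_8$. Let $\Pi_v$ be the minimal representation of $E_8(F_v)$. By the matching of Hecke operators of Savin and Woodbury \cite{sw}, the spherical representations of $F_4$ that correspond to spherical representations of $G_2$ have Satake parameters of a fixed non-tempered shape. Arthur's conjectures predict that such behavior is shared by all places. We prove the following form of this prediction.

\begin{theorem}\label{theta}
Let $G=F_4$, and assume that every real component of $\sigma$ supports a generic point. Suppose that $\sigma_v$ is a subquotient of $\Pi_v|_{F_4}$ for all $v$ in a set of finite places of upper Dirichlet density greater than $3/4$. Then, at every place $v$, each quartic algebra supported by $\sigma_v$ has $F_v$ as a factor. In particular no unramified component of $\sigma$ is tempered.
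\end{theorem}

We do not prove that such a $\sigma$ is a global theta lift. The next statement shows that one large local component cannot force coefficients beyond $\cO$. We do not know whether it holds for $E_7$.

\begin{proposition}\label{sharp}
Let $G\neq E_7$. There are cuspidal representations with a Whittaker-generic component at a given finite place whose Fourier coefficients vanish for all nilpotent orbits outside the closure of $\cO$.
\end{proposition}

For $E_8$ these cusp forms have no coefficients of type $E_8(a_7)$, the ones indexed by quintic algebras. So the pattern ``cubic, quartic'' does not continue.

For classical groups, Howe \cite{howe} and Li \cite{li} showed that the rank of an automorphic representation can be read off at any place. Rigidity theorems of this kind for minimal and other small representations are in \cite{gs,ks}, and Salmasian \cite{sal} extended the local notion of rank to exceptional groups. Fourier coefficients along $U$ on $G_2$ were studied in \cite{ggs}, and every cusp form on $G_2$ supports some cubic algebra \cite{gan}. The general results of \cite{jls,ggs2} restrict the maximal orbits of a given representation, either locally or globally, but do not pass from local models to global coefficients. The difficulty is that $U$ is not abelian, so an automorphic form has no expansion in characters of $U$.

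We prove Theorem~\ref{theorem} by induction along a chain of nilpotent orbits from $0$ to $\cO$. Each step adds a nilpotent element of the centralizer, as in the raising of Jiang, Liu and Savin \cite{jls}. It is carried out with the deformation of Gomez, Gourevitch and Sahi \cite{ggs1,ggs2}, which systematizes the root exchange of \cite{grs}. The new point is to choose the chain so that only open sets of characters are ever needed, and to run it backwards with cut-off vectors. The use of such vectors goes back to the proof of strong multiplicity one \cite{ps}. A computation for $E_8$, needed for Theorem~\ref{theta}, is left to the last section.

\section{Fourier coefficients}\label{sec:fourier}

In this section we fix notation and prove three lemmas which do not depend on the type of $G$.

\subsection{Coefficients and functionals}

Fix $S$ as in Theorem~\ref{theorem}, and write $\A=F_S\times\A^S$. Let $\fg$ be the Lie algebra of $G$, with Killing form $\langle\cdot,\cdot\rangle$. We write $gX$ for the adjoint action and $g\varphi$ for right translation. Subspaces of $\fg(F_S)$ are products of subspaces of the $\fg(F_v)$.

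For a compact open subgroup $K$ of the finite adelic group, $\sigma^K$ is a smooth Fr\'echet representation of $G(F_\infty)$ of moderate growth. That is, for each continuous seminorm $p$ there are an integer $d$ and a continuous seminorm $p'$ with
\begin{equation}\label{eq:growth}
p(g\varphi)\leq\|g\|^d\,p'(\varphi),\qquad g\in G(F_\infty).
\end{equation}
Functionals on $\sigma$ are assumed to be continuous on each $\sigma^K$.

Let $\fr\subset\fg(F_S)$ be the Lie algebra of a unipotent group, and let $\xi\in\fg(F_S)$ be orthogonal to $[\fr,\fr]$. An \emph{$(\fr,\xi)$-functional} is a functional $\mu$ on $\sigma$ such that
$$ \mu(e^X\varphi)=\psi(\langle\xi,X\rangle)\,\mu(\varphi),\qquad X\in\fr. $$
If instead $\fr$ and $\xi$ are rational, meaning defined over $F$, put $R=\exp\fr$ and
$$ \cF_{\fr,\xi}(\varphi)(g)=\int_{R(F)\backslash R(\A)}\varphi(rg)\,\psi(-\langle\xi,\log r\rangle)\,dr. $$
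For $\gamma\in G(F)$ we have
\begin{equation}\label{eq:conj}
\cF_{\gamma\fr,\gamma\xi}(\varphi)(\gamma g)=\cF_{\fr,\xi}(\varphi)(g).
\end{equation}
If $g\in G(F_S)$ and $y\in G(\A^S)$, then $\varphi\mapsto\cF_{\fr,\xi}(\varphi)(gy)$ is a $(g^{-1}\fr,g^{-1}\xi)$-functional.

\subsection{Raising a triple}\label{sec:raise}

Let $\fa=(e,h,f)$ be an $\fsl_2$-triple, possibly zero. Let $\fn(\fa)$ be the sum of the eigenspaces of $h$ with eigenvalue at least $2$. If $\fa$ is rational we write $\cF_\fa=\cF_{\fn(\fa),f}$. Decompose
$$ \fg=\bigoplus_{a\geq1}R_a\otimes\fg^{(a)}, $$
where $R_a$ is the irreducible $\fa$-module of dimension $a$. Then $\fc=\fg^{(1)}$ is the centralizer of $\fa$, and each $\fg^{(a)}$ is a $\fc$-module. Let $z$ be the neutral element of a triple $\fb$ in $\fc$, and assume that
\begin{equation}\label{eq:small}
\text{the eigenvalues of $z$ on $\fg^{(a)}$ are at most $a+1$, for all $a$.}
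\end{equation}
Let $\fg_{i,j}$ be the joint eigenspaces of $(h,z)$, let $\fg^e$ be the centralizer of $e$, and put
$$ \Sigma=\bigoplus_{a\geq1}\Sigma_a,\qquad\Sigma_a=\fg^e\cap\fg_{a-1,-a-1}. $$
Every $\xi\in f+\Sigma$ has weight $-2$ for $h+z$. If $h+z$ and $\xi$ are the last two members of a triple, then that triple is unique, and we say that it is obtained by \emph{raising} $(\fa,z)$. One example is the sum $\fa+\fb$. All of them are conjugate to it over an algebraic closure. If $\Sigma=\Sigma_1$, then all of them are sums of $\fa$ and a triple in $\fc$ with neutral element $z$.

\subsection{Three lemmas}

\begin{lemma}\label{lem:cut}
Let $Y$ be a subspace of $\fr\subset\fg(F_S)$, and let $\Phi:Y^*\to\sigma^K$ be smooth with compact support. There is $\varphi_1\in\sigma$ such that
$$ \mu(\varphi_1)=\mu\bigl(\Phi(\xi|_Y)\bigr) $$
for every $\xi$ and every $(\fr,\xi)$-functional $\mu$.
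\end{lemma}

\begin{proof}
The function $\wh\Phi(y)=\int_{Y^*}\psi(-\eta(y))\Phi(\eta)\,d\eta$ decreases rapidly in the archimedean variables and has compact support in the others. By \eqref{eq:growth} the integral $\varphi_1=\int_Ye^y\,\wh\Phi(y)\,dy$ converges in $\sigma$. The formula is Fourier inversion for $\mu\circ\Phi$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\fr\subset\fu\subset\fg(F_S)$ be Lie algebras of unipotent groups with $[\fu,\fu]\subset\fr$, and let $\xi$ be orthogonal to $[\fu,\fr]$. Put $\omega(x,y)=\langle\xi,[x,y]\rangle$ on $\fu$. Let $Y\subset\fu$ be an isotropic subspace which meets the radical of $\omega$ trivially. If some $(\fr,\xi)$-functional is non-zero on $\varphi$, then some $(\fr+Y,\xi)$-functional is non-zero on $u\varphi$ for some $u\in\exp\fu$.
\end{lemma}

\begin{proof}
Let $\mu(\varphi)\neq0$, and choose $X\subset\fu$ in perfect duality with $Y$. For suitable $\beta\in C_c^\infty(X)$, the $(\fr,\xi)$-functional $\mu'=\int_X\beta(x)\,\mu\circ e^x\,dx$ is non-zero on $\varphi$. For any $\varphi'\in\sigma$,
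$$ \mu'(e^y\varphi')=\int_X\beta(x)\,\psi(\omega(x,y))\,\mu(e^ye^x\varphi')\,dx. $$
By \eqref{eq:growth}, all derivatives of $\mu(e^ye^x\varphi')$ in the archimedean part of $x$ grow in $y$ with one fixed exponent. This function is also locally constant in the non-archimedean part of $x$, uniformly in $y$. Hence $\mu'(e^y\varphi')$ is a Schwartz function of $y$, depending continuously on $\varphi'$. For $\eta\in Y^*$ the integral
$$ \lambda_\eta=\int_Y\psi(-\langle\xi,y\rangle-\eta(y))\,\mu'\circ e^y\,dy $$
therefore defines a functional. It transforms by $\xi$ under $\fr$ and by $\xi+\eta$ under $Y$. By Fourier inversion, $\lambda_\eta(\varphi)\neq0$ for some $\eta$. Conjugation by $\exp X$ translates $\eta$ by an arbitrary element of $Y^*$, so some $\lambda_\eta\circ u^{-1}$ is the required functional.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $\fr\subset\fu$ and $\xi$ be as in Lemma~\ref{lem:extend}, but rational. Let $\fr'$ be a rational isotropic subspace of $\fu$ containing $\fr$, and let $g\in G(F_S)$. If $\cF_{\fr,\xi}(\varphi)$ vanishes on $g\,G(\A^S)$, then $\cF_{\fr',\xi}(\varphi)$ vanishes on $\exp\fu(F_S)\,g\,G(\A^S)$.
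\end{lemma}

\begin{proof}
By \eqref{eq:conj}, $\cF_{\fr,\xi}(\varphi)$ is left invariant under $\exp\fu(F)$, which is dense in $\exp\fu(F_S)$. So it vanishes on $\exp\fu(\A)\,g\,G(\A^S)$. The coefficient $\cF_{\fr',\xi}(\varphi)$ is an integral of these values.
\end{proof}

\section{The orbits}\label{sec:orbits}

\subsection{The chains}

Table~\ref{table:chain} lists, for each $G$, a sequence of orbits of triples $\fa$, together with the type of a triple $\fb$ in $\fc$. Modules are denoted by their dimensions. The sum $\fa+\fb$ is the triple in the next row, and in the last row it has type $\cO$.

\begin{table}[h]
\resizebox{\textwidth}{!}{$
\begin{array}{|c||c|c|c||c|c|c|c|c||c|}\hline
G&\fa&\dim&\fc&\fg^{(2)}&\fg^{(3)}&\fg^{(4)}&\fg^{(5)}&\fg^{(6)}&\fb\\ \hline\hline
G_2&0&0&\fg_2&&&&&&A_1\\
&A_1&6&\fsl_2&4&1&&&&[2]\\ \hline
F_4&0&0&\ff_4&&&&&&\wt A_1\\
&\wt A_1&22&\fso_6&4+4^*&6+1&&&&[3,1^3]\\
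&A_2&30&\fsl_3&&6+6^*+1&&1&&[2,1]\\
&A_2+\wt A_1&34&\fsl_2&4&5+1&2&3&&[2]\\ \hline
E_6&0&0&\fe_6&&&&&&2A_1\\
&2A_1&32&\fso_7+\ft_1&8+8&7+1&&&&[3,1^4]\\
&A_2&42&\fsl_3+\fsl_3&&3{\otimes}3+3^*{\otimes}3^*+1&&1&&[2,1],[2,1]\\
&A_2+2A_1&50&\fsl_2+\ft_1&4+4&5+3+1&2+2&3&&[2]\\ \hline
E_7&0&0&\fe_7&&&&&&(3A_1)''\\
&(3A_1)''&54&\ff_4&&26+1&&&&\wt A_1\\
&A_2+A_1&76&\fso_6+\ft_1&(4+4^*)^{\oplus2}&6+6+1^{\oplus4}&4+4^*&1&&[3,1^3]\\
&A_2+3A_1&84&\fg_2&&27+1&&7&&A_1\\
&2A_2+A_1&90&\fsl_2+\fsl_2&4{\otimes}1+2{\otimes}3&3{\otimes}3+1+1&2{\otimes}3+2{\otimes}1&3{\otimes}1+1{\otimes}3&2{\otimes}1&[2],[2]\\ \hline
E_8&0&0&\fe_8&&&&&&2A_1\\
&2A_1&92&\fso_{13}&64&13+1&&&&[3,1^{10}]\\
&A_2&114&\fe_6&&27+27^*+1&&1&&2A_1\\
&A_2+2A_1&146&\fso_7+\fsl_2&8{\otimes}4&7{\otimes}3+1{\otimes}5+1&8{\otimes}2&1{\otimes}3&&[3,1^4],0\\
&2A_2&156&\fg_2+\fg_2&&7{\otimes}7+1&&7{\otimes}1+1{\otimes}7&&A_1,A_1\\
&2A_2+2A_1&168&\fsp_4&20&14+5+1&16&10&4&[2,2]\\ \hline
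\end{array}$}
\medskip
\caption{Chains of nilpotent orbits}
\label{table:chain}
\end{table}

The orbits and their centralizers can be found in \cite{cm,lt}. Each row can also be checked from the preceding one by the Clebsch--Gordan rule. A summand $R_a\otimes R_b$ of $\fg$ under $\fa\times\fb$ contributes $\max(b-a,0)$ to the increase in the dimension of the orbit. In the last rows this gives the dimensions $10,40,58,100,184$. Moreover, the eigenvalues of $h+z$ are then even and at most $6$. These facts identify the final orbit as $\cO$.

Condition \eqref{eq:small} holds in every row. Before the last row, all eigenvalues of $z$ on $\fg$ are at most $2$, so that $\Sigma=\Sigma_1$. In the last row they are at most $2,3,4,3,2,1$ on $\fg^{(1)},\dots,\fg^{(6)}$, respectively.

In the last row the centralizer $C$ of $\fa$ in $G$ is connected. It is $\SL_2$ for $G_2$ and $F_4$, an extension of $\GL_1$ by $\SL_2$ for $E_6$, the group $\SL_2\times\SO_3$ for $E_7$, and $\Sp_4$ for $E_8$. Over a field $k$ of characteristic zero, the $G(k)$-classes of such triples inject into $H^1(k,C)$. Consequently:
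\begin{equation}\label{eq:unique}
\parbox{0.85\textwidth}{The triples over $k$ of the type in the last row form one $G(k)$-class, and $C$ is split. For $E_7$ this holds among the triples for which the factor $\SO_3$ is isotropic.}
\end{equation}

\begin{lemma}\label{lem:split}
Each chain can be realized over $\Q$. That is, there are triples $\fa_0=0,\fa_1,\dots,\fa_n$ and $\fb_0,\dots,\fb_n$ over $\Q$, of the listed types, with $\fa_{i+1}=\fa_i+\fb_i$.
\end{lemma}

\begin{proof}
A principal triple of a standard Levi subalgebra has split centralizer. In the split $\fso_8$, the principal triple of a Levi subalgebra $\fsl_3$ has type $[3,3,1,1]$, so it is a sum of two commuting triples of type $[3,1^5]$. Embedding $\fso_8$ by long roots, we obtain the first three rows for $F_4$, $E_6$ and $E_8$, ending with a triple of type $A_2$ with split centralizer.

For $E_8$ we repeat this construction in the split $\fe_6$, and reach a principal triple of a Levi subalgebra of type $2A_2$. For $E_7$ we start from the Levi subalgebra $(3A_1)''$ and repeat the construction in its centralizer, the split $\ff_4$. The resulting $\fg_2$ contains a split $\fsl_3$, hence is split. The remaining triples $\fb_i$ are now chosen in split Lie algebras. For $E_7$, the last one is the short root $\fsl_2$ of this $\fg_2$, which is diagonal in $\fsl_2+\fsl_2$.
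\end{proof}

\subsection{Generic points of $V$}

Let $\fa_n=(e,h,f)$, and let $z$ be the neutral element of $\fb_n$. The weighted Dynkin diagram of $\cO$ has a $2$ at the root in Table~\ref{table:main} and $0$ elsewhere. So we may assume that $H=h+z$ has centralizer $M$, that its positive eigenspaces form the Lie algebra of $U$, and that $V$ is its eigenspace of weight $-2$. Every generic $\xi$ then belongs to a unique triple $\fa_\xi$ with neutral element $H$, and $\cF_{\fa_\xi}$ is the coefficient of the introduction. We need to know that the chain reaches every rational orbit.

\begin{lemma}\label{lem:reach}
Let $k$ be a field of characteristic zero and let $\xi\in V(k)$ be generic. Then $\fa_\xi$ is obtained by raising a pair over $k$, of the type in the last row, whose triple is $G(k)$-conjugate to $\fa_n$.
\end{lemma}

\begin{proof}
Grade $\fm=\mathrm{Lie}\,M$ and $V$ by the eigenvalues of $z$. Let $Q\subset M$ be the parabolic subgroup with Lie algebra $\fm_{\leq0}$. Let $V_0^\circ\subset V_0$ be the open orbit of the centralizer of $z$ in $M$. It contains $f$.

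It suffices to conjugate $\xi$ by $M(k)$ into $V_0^\circ+V_{<0}$. Indeed, the leading term $f'$ of $\xi$ is then part of a triple $(e',h,f')$ commuting with $z$, and \eqref{eq:unique} applies to this triple. (For $E_7$, the element $z$ shows that $\SO_3$ is isotropic.) Since $V_j=[\fm_j,f']\oplus(V_j\cap\fg^{e'})$, conjugation by $\exp\fm_{-1},\exp\fm_{-2},\dots$ in turn moves the remaining terms of $\xi$ into $\fg^{e'}$.

Consider the variety
$$ X_\xi=\{mQ\in M/Q\mid m^{-1}\xi\in V_{\leq0}\}. $$
It is a fiber, over the open orbit, of the dominant map $M\times_QV_{\leq0}\to V$. The source of this map is irreducible. So $X_\xi$ has pure dimension $d=\dim M/Q-\dim V_{>0}$, the stabilizer of $\xi$ permutes its components transitively, and the points with leading term in $V_0^\circ$ form a dense open subset. We shall construct, canonically in $\xi$, a generically injective rational map to $X_\xi$ from a flag variety of $M$ of dimension $d$. Its image is then dense. Hence $X_\xi(k)$ is dense, and the lemma follows because $M(k)$ is transitive on $(M/Q)(k)$.

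For $G_2$ we have $V_{>0}=0$, and there is nothing to do. In the other cases $V_{>0}=V_1\oplus V_2$, and the last rows of Table~\ref{table:chain} give the dimensions below. These determine the weights of $z$ on the tensor factors of $V$, up to additive constants.
$$
\begin{array}{c||c|c|c|c}
G&\dim\fm_0,\dots,\dim\fm_3&\dim V_1,\dim V_2&\text{weights}&d\\ \hline
F_4&4,2,2,0&1,1&(2,0),\ (2,1,0)&2\\
E_6&6,4,3,0&2,1&(2,0),\ (2,1,0),\ (2,1,0)&4\\
E_7&9,7,4,1&4,2&(2,1,0),\ (3,2,2,1,0)&6\\
E_8&18,14,7,2&8,3&(3,3,2,2,2,1,1,0)&12
\end{array}
$$
The subspace $V_{\leq0}$ is defined by the vanishing of the coordinates of the two highest weights. Below, $W_i$ denotes a subspace of dimension $i$.

\emph{Case $F_4$.} A point of $X_\xi$ consists of a conic in the pencil $\xi$, a point on it, and a tangent line there. A general point of $\PP^2$ determines the conic and the line.

\emph{Case $E_6$.} Here $\xi$ is a pencil of bilinear forms on $k^3\times k^3$. A point of $X_\xi$ consists of a member $A$ of the pencil, up to scalars, and two flags with $A(W_1,W_2')=A(W_2,W_1')=0$. A general pair $(W_1,W_1')\in\PP^2\times\PP^2$ determines $A$, and then $W_2$ and $W_2'$.

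\emph{Case $E_7$.} Here $\xi$ is a net of alternating forms on $k^5$. A point of $X_\xi$ consists of flags $\langle\omega_1\rangle\subset\langle\omega_1,\omega_2\rangle$ and $W_1\subset W_3\subset W_4$ with
$$ \omega_1(W_1,W_4)=\omega_1(W_3,W_3)=\omega_2(W_1,W_3)=0. $$
Take a general pair $(\omega_1,x)\in\PP^2\times\PP^4$, and let $x'$ span the kernel of $\omega_1$. Let $\langle\omega_1,\omega_2\rangle$ be the pencil of forms in the net that vanish on $(x,x')$. Put $W_1=\langle x\rangle$, $W_4=\ker\omega_1(x,\cdot)$ and $W_3=W_4\cap\ker\omega_2(x,\cdot)$. The radical of $\omega_1$ on $W_3$ contains $x$ and $x'$, so $W_3$ is isotropic, as required.

\emph{Case $E_8$.} Here $\xi$ is an alternating trilinear form on $k^8$. A point of $X_\xi$ is a flag $W_2\subset W_5\subset W_7$ with
$$ \xi(W_2,W_2,W_7)=\xi(W_2,W_5,W_5)=0. $$
Take a general plane $W_2=\langle x,y\rangle$ and put $W_7=\ker\xi(x,y,\cdot)$. Let $W_5$ be the sum of the kernels of the forms $\xi(w,\cdot,\cdot)$, for $0\neq w\in W_2$. (This is the argument shift construction of Mishchenko and Fomenko.) Over $\bar k$, $\xi$ is the form $\Tr(a[b,c])$ on $\fsl_3$. So $W_5$ is spanned by $x$, $y$ and the traceless parts of $x^2$, $xy+yx$, $y^2$, and it has dimension $5$. The kernels for two independent vectors $w,w'$ are orthogonal for both forms, hence for the whole pencil. By continuity the same holds for $w=w'$. Thus $\xi(W_2,W_5,W_5)=0$, and in particular $W_5\subset W_7$.
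\end{proof}

\section{Proof of the principle}\label{sec:proof}

\subsection{The zero orbit}

Let $\fa=(e,h,f)$ be a triple in $\fg(F_S)$, and let $\cT$ be a set of rational triples. We call $\varphi\in\sigma$ \emph{null} for $(\cT,\fa)$ if
$$ \cF_{g\fa}(\varphi)(gy)=0\quad\text{for all $y\in G(\A^S)$ and all $g\in G(F_S)$ with $g\fa\in\cT$}. $$
We say that $\cT$ \emph{detects} $\fa$ if every null vector is killed by every $(\fn(\fa),f)$-functional. This depends only on the $G(F_S)$-conjugacy class of $\fa$.

The set $\{0\}$ detects the zero triple, since a null vector is then an automorphic form which vanishes identically.

\subsection{The inductive step}

Let $(\fa,z)$ be a pair over $F_S$ which at each place of $S$ has the type of one fixed row of Table~\ref{table:chain}. The weighted Dynkin diagram of $z$ in $\fc$ is invariant under diagram automorphisms. So it defines a type of parabolic subgroup in any form of $\fc$. We call $g\in G(F_S)$ \emph{good} if $g\fa\in\cT$ and $gz$ is rational. Let $\cT'$ be the set of rational triples obtained by raising the pairs $(g\fa,gz)$ with $g$ good.

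\begin{proposition}\label{prop:step}
Suppose that $\cT$ detects $\fa$, and that the following holds.
\begin{itemize}
\item[(R)] If a triple in $\cT$ is $G(F_S)$-conjugate to $\fa$, then its connected centralizer has an $F$-parabolic subgroup of the type defined by $z$.
\end{itemize}
Then $\cT'$ detects every triple $\fa'$ obtained by raising $(\fa,z)$.
\end{proposition}

\begin{proof}
Let $\xi_0\in f+\Sigma$ be the last member of $\fa'$. For $0\leq t\leq1$ give $\fg_{i,j}$ the weight $i+tj$, and put
$$ \fr_t=\bigoplus_{i+tj>1}\fg_{i,j},\qquad \fu_t=\bigoplus_{i+tj\geq1}\fg_{i,j},\qquad \fw_t^\pm=\bigoplus_{i+tj=1,\ \pm j>0}\fg_{i,j}. $$
Then $\fr_0=\fn(\fa)$ and $\fr_1=\fn(\fa')$. For small $\epsilon>0$ we have $\fr_{t\pm\epsilon}=\fr_t\oplus\fw_t^\pm$, and $\fw^\pm_t=0$ for all but finitely many $t$.

The element $f$ pairs only with $\fg_{2,0}$, which has weight $2$. The space $\Sigma_a$ pairs only with $\fg_{1-a,a+1}$, whose weight is $2$ if $t=1$ and smaller otherwise. So every $\xi\in f+\Sigma$ is orthogonal to $[\fu_t,\fr_t]$, and
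\begin{equation}\label{eq:form}
\langle\xi,[x,y]\rangle=\langle f,[x,y]\rangle\qquad\text{for }x,y\in\fu_t,\ t<1.
\end{equation}

Call $\varphi$ \emph{$t$-null} if $\cF_{g\fr_t,g\xi}(\varphi)(gy)=0$ for all good $g$, all $y\in G(\A^S)$, and all $\xi\in f+\Sigma$ such that $g\xi$ is rational. Let $P(t)$ be the statement:
\begin{center}
some $(\fr_t,\xi_0)$-functional is non-zero on some $t$-null vector.
\end{center}
Assume that $\cT'$ does not detect $\fa'$. We shall prove $P(1)$, descend to $P(0)$, and reach a contradiction.

\smallskip
\emph{Step 1: $P(1)$ holds.} Let $\varphi$ be null for $(\cT',\fa')$, and let $\mu$ be an $(\fr_1,\xi_0)$-functional with $\mu(\varphi)\neq0$. Let $Y$ be the eigenspace of $h+z$ of weight $2$, so that $Y^*$ is the eigenspace of weight $-2$. The centralizer of $h+z$ acts on $Y^*$, and its orbit map at $\xi_0$ is a submersion. Choose a smooth local section $m$, with $m(\xi)\xi_0=\xi$ and $m(\xi_0)=1$. Choose a smooth function $\beta$ with compact support in the domain of $m$ and with $\beta(\xi_0)=1$. Apply Lemma~\ref{lem:cut} to
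$$ \Phi(\xi)=\beta(\xi)\,m(\xi)\varphi. $$
The resulting vector satisfies $\mu(\varphi_1)=\mu(\varphi)$. For $g,\xi,y$ as in the definition of $1$-null,
$$ \cF_{g\fr_1,g\xi}(\varphi_1)(gy)=\beta(\xi)\,\cF_{g\fr_1,g\xi}(\varphi)(g\,m(\xi)\,y). $$
If $\beta(\xi)\neq0$, then the triple $g\,m(\xi)\fa'$ has the rational members $g(h+z)$ and $g\xi$. Since $S$ is non-empty, these extend uniquely to a rational triple, and that triple lies in $\cT'$. So the right side vanishes, and $\varphi_1$ is $1$-null.

\smallskip
\emph{Step 2: $P(t)$ implies $P(t-\epsilon)$, for $0<t\leq1$.} Put $Y=\fw_t^-$. It is isotropic for every $\xi\in f+\Sigma$, because $\xi$ pairs only with spaces $\fg_{i,j}$ having $j\geq0$. We claim that $Y$ meets the radical of the form defined by $\xi_0$ on $\fu_t$ trivially. For $t=1$, this form is non-degenerate on the eigenspace of $h+z$ of weight $1$. For $t<1$ we use \eqref{eq:form}. A summand $\fg_{i,j}$ of $Y$ has $i>1$, so $\mathrm{ad}\,f$ is injective on it, and its image pairs with $\fg_{2-i,-j}\subset\fu_t$.

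By Lemma~\ref{lem:extend}, some $(\fr_{t-\epsilon},\xi_0)$-functional is non-zero on $u\varphi$, where $u\in\exp\fu_t$ and $\varphi$ is $t$-null. By Lemma~\ref{lem:spread}, applied to each $g\fr_t\subset g\fu_t$ and $g\xi$, the vector $u\varphi$ is $(t-\epsilon)$-null.

\smallskip
\emph{Step 3: $P(t+\epsilon)$ implies $P(t)$, for $0\leq t<1$.} Write
$$ \fw_t^+=Y_0\oplus Y,\qquad Y_0=\fw_t^+\cap\fg^f,\qquad Y=\fw_t^+\cap[e,\fg]. $$
All of $f+\Sigma$ is orthogonal to $Y$. The form \eqref{eq:form} puts $Y$ in perfect duality with $\fw_t^-$, and $Y_0$ lies in its radical. So for each $\eta\in Y^*$ there is a unique $u(\eta)\in\exp\fw_t^-$ such that, for all $\xi\in f+\Sigma$, the functional $u(\eta)\xi$ equals $\eta$ on $Y$. It equals $\xi$ on $\fr_t\oplus Y_0$.

We now use \eqref{eq:small}. A non-zero summand $\fg^f\cap\fg_{1-a,j}$ of $Y_0$ has $tj=a$. Thus $j>a$, and hence $j=a+1$ and $t=a/(a+1)$. So $Y_0$ is either zero or dual to one $\Sigma_a$, which is then orthogonal to $\fr_t$. It follows that \emph{every} extension of $\xi|_{\fr_t}$ to $\fr_{t+\epsilon}$ has the form $u(\eta)\xi_1$ with $\xi_1\in f+\Sigma$. If $g$ is good and the extension becomes rational after conjugation by $g$, then we may take $g\xi_1$ rational, and $gu(\eta)g^{-1}$ is the image of an element $\gamma\in G(F)$.

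Let $\mu$ and $\varphi$ be given by $P(t+\epsilon)$. Apply Lemma~\ref{lem:cut} to $\Phi(\eta)=\beta(\eta)u(\eta)\varphi$, where $\beta\in C_c^\infty(Y^*)$ and $\beta(0)=1$. Then $\mu(\varphi_1)=\mu(\varphi)\neq0$. Expand $\cF_{g\fr_t,g\xi}(\varphi_1)(gy)$ in a Fourier series along the abelian quotient $g\fr_{t+\epsilon}/g\fr_t$. By Lemma~\ref{lem:cut} and \eqref{eq:conj}, the term indexed by $u(\eta)\xi_1$ is
$$ \beta(\eta)\,\cF_{g\fr_{t+\epsilon},\gamma g\xi_1}(\varphi)(g\,u(\eta)\,y)=\beta(\eta)\,\cF_{g\fr_{t+\epsilon},g\xi_1}(\varphi)(gy') $$
for some $y'\in G(\A^S)$. This is zero, so $\varphi_1$ is $t$-null.

\smallskip
\emph{Step 4: conclusion.} Steps 1--3 give $P(0)$. So there is a vector $\varphi$, not killed by all $(\fn(\fa),f)$-functionals, such that $\cF_{g\fa}(\varphi)(gy)=0$ for all good $g$ and all $y$. It remains to extend this vanishing to every $g$ with $g\fa\in\cT$.

Let $C$ be the connected centralizer of such a triple $g\fa$. By (R), it has a pair of opposite $F$-parabolic subgroups of the type of $z$. This pair determines a rational element $z_1$ with the same weighted diagram as $gz$. Over each $F_v$, the group generated by the two unipotent radicals is transitive on opposite pairs of this type \cite{bt}. Hence $cgz=z_1$ for some $c$ in the closure of $C(F)$ in $C(F_S)$. The elements $\gamma cg$, $\gamma\in C(F)$, are good, they all carry $\fa$ to $g\fa$, and $g$ lies in their closure. By continuity, $\varphi$ is null for $(\cT,\fa)$. This contradicts the assumption that $\cT$ detects $\fa$.
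\end{proof}

\subsection{Rational parabolic subgroups}

Let $\fa_0,\dots,\fa_n$ be the chain of Lemma~\ref{lem:split}, viewed over $F_S$. Put $\cT_0=\{0\}$ and $\cT_{i+1}=\cT_i'$.

\begin{lemma}\label{lem:R}
Condition {\rm(R)} holds for each $(\cT_i,\fa_i)$.
\end{lemma}

\begin{proof}
Take a triple in $\cT_i$ which is $G(F_S)$-conjugate to $\fa_i$. The variety of parabolic subgroups of the required type in its centralizer has points at the real places, since these lie in $S$. Projective homogeneous varieties satisfy the Hasse principle \cite{harder}. So it suffices to find a point over each $p$-adic completion $k$. For $\fa=0$ this is clear. The other rows fall into four cases.

(1) \emph{The simple factors of $\fc$ have type $G_2$ or $F_4$.} Every such form over $k$ is quasi-split.

(2) \emph{$\fb$ has type $[3,1^{r-3}]$ in $\fso_r$.} Here $r\geq6$, and the parabolic subgroup is the stabilizer of an isotropic line. It exists as soon as the vector representation is defined over $k$. This is automatic for odd $r$. For $\wt A_1$ in $F_4$ it holds because the vector representation occurs once in $\fg^{(3)}$. For $A_2+A_1$ in $E_7$, a triple in $\cT_i$ is the sum of a triple of type $(3A_1)''$ and a triple of type $\wt A_1$ in its centralizer $\ff_4$. So this case reduces to the previous one.

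(3) \emph{$\fa$ has type $A_2$.} For $G=F_4$ or $E_8$, an outer form of $\fc$ over $k$ is quasi-split. An inner form is split, since the representation $6$, respectively $27$, is then defined over $k$ and is faithful on the center of the simply connected group. For $G=E_6$, the connected centralizer is isogenous to the connected stabilizer in $\SL_6$ of a generic trivector. This is $\Res_{k'/k}\SL_3$ for a quadratic algebra $k'$, which is quasi-split.

(4) \emph{The last row.} For $G\neq E_7$ use \eqref{eq:unique}. For $E_7$, a triple in $\cT_n$ is the sum of a triple of type $A_2+3A_1$ and a long root triple in its centralizer $\fg_2$. This $\fg_2$ is split over $k$. The short root $\fsl_2$ commuting with the long root triple is split and diagonal in $\fc$, so $\fc$ is split.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{theorem}]
That (ii) implies (i) is clear. Assume (i), and let $\fa'=(\fa_{\xi_v})_{v\in S}$. By Proposition~\ref{prop:step} and Lemma~\ref{lem:R}, $\cT_n$ detects $\fa_n$. By Lemma~\ref{lem:reach}, $\fa'$ is obtained by raising a $G(F_S)$-conjugate of $\fa_n$. One more application of Proposition~\ref{prop:step} shows that some set of rational triples detects $\fa'$.

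Take the tensor product of the functionals in (i) and of any non-zero functional on $\otimes_{v\notin S}\sigma_v$. It is non-zero on some $\varphi$, and this $\varphi$ cannot be null. So there is $g\in G(F_S)$ such that $g\fa'$ is rational and $\cF_{g\fa'}(\varphi)\neq0$. Since $G$ is split, we may conjugate by $G(F)$ so that the neutral element of $g\fa'$ is $H$. Then $g\in M(F_S)$, and $g\fa'=\fa_\xi$ for a point $\xi$ as in (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A principal series is induced from the parabolic subgroup opposite to $P$. So it contains $C_c^\infty(U(F_w))$ as a $U(F_w)$-submodule. By exactness of twisted Jacquet functors, it supports every point of $V(F_w)$. Theorem~\ref{theorem} now shows that $\sigma$, and hence every $\sigma_v$, supports a generic point. At a finite place this puts $\cO$, of dimension $2\dim U$, in the closure of the geometric wave-front set \cite{mw}. This proves (i).

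For (ii), we may prescribe the completions of the algebra at any finite number of the places $w$. Frobenius elements of orders $2$ and $3$, respectively $3$ and $4$, force the full symmetric group. Imposing ramification at one further place, which we let vary, gives infinitely many fields.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sharp}]
Choose another finite place $v$, of large residual characteristic. Let $\rho$ be a supercuspidal representation of $G(F_v)$ induced from a cuspidal representation $\tau$ of the reductive quotient of a maximal parahoric subgroup. The geometric wave-front set of $\rho$ is the closure of the orbit obtained by lifting the Kawanaka wave-front set of $\tau$; see \cite{bm,okada,ags}.

For $G_2$, $F_4$ and $E_6$ take the hyperspecial subgroup and a cuspidal unipotent $\tau$. Its wave-front set is $\cO$ by \cite{lusztig}. For $E_8$ take the parahoric subgroup of type $E_6\times A_2$, with $\tau$ cuspidal unipotent on the first factor and generic cuspidal on the second. This gives $D_4(a_1)+A_2$.

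There is a cuspidal representation with prescribed supercuspidal components at two places \cite[Appendice 1]{henniart}. Take $\rho$ at $v$ and a Whittaker-generic supercuspidal representation at the given place. A non-zero Fourier coefficient gives a generalized Whittaker model of $\rho$. By \cite{mw}, its orbit lies in the closure of $\cO$.
\end{proof}

\section{A twisted Jacquet module for $E_8$}\label{sec:E8}

It remains to prove Theorem~\ref{theta}. Let $k$ be a $p$-adic field, let $\Pi$ be the minimal representation of $E_8(k)$, and let $U\subset F_4$ be as in Table~\ref{table:main}.

Let $J$ be the split exceptional Jordan algebra, with trace form $(\cdot,\cdot)$, adjoint $X^\#$ and cross product $X\times Y=(X+Y)^\#-X^\#-Y^\#$. We have $J=J_6\oplus J^0$. Here $J_6$ consists of the symmetric matrices over $k$, and $J^0$ of the matrices with zero diagonal and traceless octonions off the diagonal. Let $N$ be the Heisenberg radical in $E_8$, with center $Z$. By \cite[Theorem 6.1]{ms} there is an exact sequence
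$$ 0\to C_c^\infty(\Omega)\to\Pi_Z\to\Pi_N\to0, $$
where $\Omega$ is the highest weight orbit in the space $k\oplus J\oplus J\oplus k$ of characters of $N/Z$. The group $N$ acts on $C_c^\infty(\Omega)$ by these characters, and unipotent elements of the Levi factor act by translation. Every $(a,B,C,d)\in\Omega$ satisfies
\begin{equation}\label{eq:omega}
B^\#=aC,\qquad C^\#=dB.
\end{equation}

\begin{lemma}\label{lem:E8}
Let $\xi=(A_1,A_2)\in J_6\oplus J_6$ be a generic pair of conics. If $\Pi_{U,\psi_\xi}\neq0$, then the conics have a common point over $k$.
\end{lemma}

\begin{proof}
The group $U$ is the semidirect product of $U\cap N$ and the Siegel unipotent subgroup $J_6$ of $\Sp_6\subset F_4$. The quotient $(U\cap N)/Z\cong J_6\oplus J_6\oplus k$ pairs with the last three coordinates of $\Omega$. The character $\psi_\xi$ is given by $(A_1,0,0)$ on this quotient and by $A_2$ on the Siegel subgroup. Since $A_1\neq0$, the module $\Pi_N$ does not contribute. So the twisted coinvariants of $\Pi$ for $U\cap N$ are $C_c^\infty(\Omega_\xi)$, where
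$$ \Omega_\xi=\{(a,B,C,0)\in\Omega\mid B\in A_1+J^0,\ C\in J^0\}. $$
An element $X$ of the Siegel subgroup acts on $\Omega_\xi$ by
$$ (a,B,C,0)\mapsto\bigl(a+(X,B)+(X^\#,C),\ B+X\times C,\ C,\ 0\bigr). $$
If $\Pi_{U,\psi_\xi}\neq0$, then by \cite[\S6]{bz} some point of $\Omega_\xi$ has stabilizer orthogonal to $A_2$. Fix such a point.

If $C=0$, the stabilizer is $A_1^\perp$. Then $A_2$ is proportional to $A_1$, which is impossible for generic $\xi$. So $C\neq0$. By \eqref{eq:omega} we have $C^\#=0$, hence $C^2=0$. The three entries of $C$ therefore span a space of traceless octonions with zero multiplication. Such a space has dimension at most $2$; see \cite[\S\S3.1, 5]{sw}. After acting by $\GL_3(k)$, we may assume that the $(2,3)$ entry of $C$ is zero.

Let $X=\mathrm{diag}(1,0,0)$. Then $X^\#=0$ and $X\times C=0$, so $X$ does not change $B$ or $C$. By \eqref{eq:omega} it does not change $a$ either. Thus $(X,A_1)=(X,B)=0$. Moreover $X$ lies in the stabilizer, so $(X,A_2)=0$. Both conics pass through $(1:0:0)$.
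\end{proof}

\begin{proof}[Proof of Theorem~\ref{theta}]
Suppose that some $\sigma_v$ supports a quartic algebra without a factor $F_v$. Apply Theorem~\ref{theorem} with $S$ consisting of $v$ and the real places. It shows that $\sigma$ supports a quartic algebra $L$ without a factor $F$.

Such an $L$ is a quartic field or a product of two quadratic fields. In either case, at least a quarter of the elements of its Galois group, viewed in $S_4$, have no fixed point. By Chebotarev's theorem, there is a place $w$ such that $\sigma_w$ is a subquotient of $\Pi_w$ and $L\otimes F_w$ has no factor $F_w$. But $\sigma_w$ supports $L\otimes F_w$. This contradicts Lemma~\ref{lem:E8}, since twisted Jacquet functors are exact.

Finally, an unramified tempered representation of $F_4$ is an irreducible principal series, and so it supports every quartic algebra. This gives the last assertion.
\end{proof}

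\end{document}
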